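\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A short proof of the optimality of Latin hypercube sets with a single distance vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilyk, Nagel and Ruohoniemi proved that a Latin hypercube set with a single distance vector minimizes the tensor product energy with potential $f$ on $\bbT^d$, provided that equispaced points are optimal for $\log f$ on the circle. Their proof combines Jensen's inequality with a double counting lemma and an evaluation of the energy that depends on the parity of the number of points. We obtain the full theorem by applying $\log t\le t-1$ to each pair of points and adding. No distance is counted and no energy is evaluated.
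\end{abstract}

\section{Introduction}

\subsection{Tensor product energies}

Let $\bbT=\bbR/\bbZ$, let $f:\bbT\to(0,\infty)$ be an even function, called the \emph{potential}, and put
$$
F(t_1,\dots,t_d)=f(t_1)\cdots f(t_d).
$$
A \emph{configuration} is a list $X=(\bx^0,\dots,\bx^{N-1})$ of $N\ge2$ points in $\bbT^d$, with repetitions allowed. Its \emph{tensor product energy} is
$$
E_F(X)=\sum_{k\ne\ell}F(\bx^k-\bx^\ell),
$$
where the sum runs over ordered pairs of indices. The motivating examples are the potentials
\begin{equation}\label{eq:fp}
f_p(t)=1+\frac p2\Big(\frac16-t+t^2\Big),\qquad 0\le t<1,
\end{equation}
whose energies govern worst-case errors in quasi-Monte Carlo integration and, for $p=6$, the periodic $L_2$-discrepancy \cite{HO16}.

\subsection{Known minimizers}

Few exact minimizers of $E_F$ are known. Small configurations in $\bbT^2$ were treated in \cite{HO16, Nag26a}. The main theorem of Bilyk, Nagel and Ruohoniemi \cite[Theorem 2.3]{BNR} applies in every dimension. It says that a Latin hypercube set with a single distance vector minimizes $E_F$ as soon as equispaced points minimize the energy of $\log f$ on $\bbT$. The idea of reducing to the circle by taking logarithms is theirs, and we keep it. Nagel \cite[Theorem 2]{Nag26b} has since stated the result for abstract product spaces, referring to the argument of \cite{BNR} for the proof. We know of no other proof of the theorem.

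There are older relatives in the theory of experimental designs, where the competitors are restricted to balanced sets on a grid. Fang, Tang and Yin \cite{FTY05} gave lower bounds for the wrap-around $L_2$-discrepancy of such sets, together with conditions for attaining them. The principle in that literature is that a certain sum over pairs is the same for all balanced designs, so that by convexity a design with equal summands is best; see \cite{ZFLS05}.

\subsection{Main results}

We compare a competitor with the optimal set directly, one pair of points at a time.

\begin{itemize}
\item We prove \cite[Theorem 2.3]{BNR}, with its original hypotheses and conclusion, from the inequality $\log t\le t-1$ alone (Theorem \ref{thm:main}). The proof consists of two displayed formulas.
\item The same two formulas give the cases of equality, and they cover singular potentials and the abstract version in \cite{Nag26b} (Remark \ref{rem:scope}).
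\item The pairwise comparison also applies to sets with several distance vectors. We use it to recover a second result of \cite{BNR}, the optimality of lattices within their permutation type (Proposition \ref{prop:lattice}). This part is not needed for the main theorem.
\end{itemize}

\section{Optimality of sets with a single distance vector}

\subsection{Equispacing potentials and distance vectors}

For $g:\bbT\to\bbR$ and a list $Z=(z^0,\dots,z^{N-1})$ in $\bbT$, write
$$
E_g(Z)=\sum_{k\ne\ell}g(z^k-z^\ell).
$$
This does not depend on the order of the list. The $i$-th \emph{projection} of a configuration $X$ in $\bbT^d$ is $X_i=(x_i^0,\dots,x_i^{N-1})$. The following notions come from \cite{BNR}.

\begin{defi}\leavevmode
\begin{itemize}
\item[(i)] The function $g$ is \emph{$N$-equispacing} if $(0,\frac1N,\dots,\frac{N-1}N)$ minimizes $E_g$ among all lists of $N$ points in $\bbT$.
\item[(ii)] $X$ is a \emph{Latin hypercube set} if each projection $X_i$ is a rearrangement of $(0,\frac1N,\dots,\frac{N-1}N)$.
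\item[(iii)] The \emph{distance vector} of $\bx,\by\in\bbT^d$ lists the $d$ geodesic distances between $x_i$ and $y_i$ in increasing order. $X$ has a \emph{single distance vector} if this vector is the same for all pairs $\bx^k,\bx^\ell$ with $k\ne\ell$.
\end{itemize}
\end{defi}

\subsection{The minimization theorem}

\begin{thm}[{\cite[Theorem 2.3]{BNR}}]\label{thm:main}
Suppose that $g=\log f$ is $N$-equispacing and that $X$ is an $N$-point Latin hypercube set in $\bbT^d$ with a single distance vector. Then $E_F(Y)\ge E_F(X)$ for every $N$-point configuration $Y$ in $\bbT^d$.
\end{thm}

\begin{proof}
Fix $k\ne\ell$ and put $c=F(\bx^k-\bx^\ell)>0$. The inequality $t-1\ge\log t$ at $t=F(\by^k-\by^\ell)/c$, multiplied by $c$, reads
\begin{equation}\label{eq:pair}
F(\by^k-\by^\ell)-F(\bx^k-\bx^\ell)\ \ge\ c\sum_{i=1}^d\big[g(y_i^k-y_i^\ell)-g(x_i^k-x_i^\ell)\big].
\end{equation}
Since $f$ is even and $X$ has a single distance vector, $c$ is the same for all pairs. Adding \eqref{eq:pair} over $k\neq\ell$ therefore gives
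\begin{equation}\label{eq:sum}
E_F(Y)-E_F(X)\ \ge\ c\sum_{i=1}^d\big[E_g(Y_i)-E_g(X_i)\big].
\end{equation}
Each bracket is nonnegative, because $X_i$ is equispaced and $g$ is $N$-equispacing.
\end{proof}

\begin{rem}\label{rem:scope}
Three further facts can be read off from the proof.
\begin{itemize}
\item[(a)] \emph{Equality.} We have $t-1>\log t$ unless $t=1$. Hence $Y$ is also a minimizer if and only if $F(\by^k-\by^\ell)=c$ for all $k\ne\ell$ and every projection $Y_i$ minimizes $E_g$.
\item[(b)] \emph{Singular potentials.} One may allow $f(0)=+\infty$. If two points of $Y$ share a coordinate, then $E_F(Y)=+\infty$. Otherwise all terms above are finite and the proof is unchanged.
\item[(c)] \emph{Other spaces.} One may replace $\bbT^d$ by any product $\Omega_1\times\dots\times\Omega_d$, and $F(\bx-\by)$ by $\prod_i f_i(x_i,y_i)$ with arbitrary positive kernels $f_i$. The proof shows that $X$ is a minimizer whenever this product is constant over the pairs $k\ne\ell$ of $X$ and each $X_i$ minimizes the energy of $\log f_i$. This contains \cite[Theorem 2]{Nag26b}; the singular case is also mentioned there, without proof.
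\end{itemize}
\end{rem}

\subsection{Comparison with earlier arguments}

The proof in \cite{BNR} derives an explicit lower bound for $E_F(Y)$ and then identifies it with $E_F(X)$. It has four steps:
\begin{itemize}
\item[(1)] a double count in an $N(N-1)\times d$ array, which finds the multiplicity of each $r/N$ in the distance vector \cite[Lemma 2.2]{BNR};
\item[(2)] Jensen's inequality for the exponential function over all pairs of $Y$;
\item[(3)] the evaluation of $E_g$ at equispaced points, for odd and for even $N$;
\item[(4)] the matching of (1) and (3) with a closed formula for $E_F(X)$.
\end{itemize}
In \eqref{eq:pair} the two configurations enter side by side, so there is nothing to identify at the end. Steps (1), (3) and (4) disappear, and a scalar inequality takes the place of (2). The counting lemma remains useful for a different purpose, namely restricting the pairs $(N,d)$ for which such sets exist.

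The tangent line device itself is classical. It underlies P\'olya's proof of the inequality of arithmetic and geometric means \cite[Chapter 2]{Ste04} and the usual proof of Jensen's inequality. Bounding a potential from below by a function that touches it at the distances of the candidate is the starting point of linear programming bounds for energy \cite{CK07}, which were applied on the torus in \cite{Nag26a}. Here that function is $c+c\log(F/c)$, a sum of functions of one coordinate each.

\section{Lattices and logarithmically convex potentials}

Inequality \eqref{eq:pair} holds for any two configurations, with a weight $c$ that depends on the pair. We apply it to a \emph{lattice}, that is, to the points
$$
\bx^k=\big(\{kh_1/N\},\dots,\{kh_d/N\}\big),\qquad k=0,\dots,N-1,
$$
where the integers $h_i$ are coprime to $N$ and $\{\cdot\}$ is the fractional part. All coordinates in this section are taken in $[0,1)$. The next statement was obtained in \cite{BNR} from the convexity of $F$ in $d$ variables and a bound in terms of winding numbers.

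\begin{prop}[{cf.\ \cite[Corollary 4.3]{BNR}}]\label{prop:lattice}
Let $f$ be continuous on $\bbT$, with $g=\log f$ convex on $(0,1)$. Let $X$ be a lattice, and let $Y$ have the same permutation type, meaning that $x_i^k<x_i^\ell$ implies $y_i^k\le y_i^\ell$. Then $E_F(Y)\ge E_F(X)$.
\end{prop}

\begin{proof}
Read upper indices modulo $N$. For $m=1,\dots,N-1$, the weight $F(\bx^{k+m}-\bx^k)$ does not depend on $k$. By \eqref{eq:pair} it is thus enough to prove, for each $i$ and $m$, that
\begin{equation}\label{eq:cycle}
\sum_{k=0}^{N-1}\big[g(y_i^{k+m}-y_i^k)-g(x_i^{k+m}-x_i^k)\big]\ge0.
\end{equation}
By continuity we may replace $Y$ with $(1-\varepsilon)Y+\varepsilon X$, and so assume that $Y_i$ has distinct entries in the same order as $X_i$. With $e_k=y_i^k-x_i^k$ and $t=\{mh_i/N\}$ we then have
$$
\{x_i^{k+m}-x_i^k\}=t,\qquad \{y_i^{k+m}-y_i^k\}=t+e_{k+m}-e_k,
$$
and both numbers lie in $(0,1)$. Let $s$ be the slope of a supporting line of $g$ at $t$. The sum in \eqref{eq:cycle} is at least $s\sum_k(e_{k+m}-e_k)=0$.
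\end{proof}

As a by-product, the application of Theorem \ref{thm:main} to discrepancy needs no outside result either.

\begin{cor}[{\cite[Corollary 2.4]{BNR}}]
For $0<p\le6$, every Latin hypercube set with a single distance vector minimizes the energy with the potential $f_p$ of \eqref{eq:fp}.
\end{cor}

\begin{proof}
The function $f_p$ is positive, even and continuous on $\bbT$. On $(0,1)$,
$$
f_pf_p''-(f_p')^2=p\Big(1-\frac p{24}-\frac p2\Big(t-\frac12\Big)^2\Big)\ge p\Big(1-\frac p6\Big)\ge0,
$$
so $g=\log f_p$ is convex there. Any $N$ points of $\bbT$, once sorted, have the permutation type of the lattice $x^k=k/N$. Summing \eqref{eq:cycle} over $m$ thus shows that $g$ is $N$-equispacing, a classical fact for convex potentials \cite{Fej56}. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BNR}
D.~Bilyk, N.~Nagel, and I.~Ruohoniemi.
\newblock Minimizing point configurations for tensor product energies on the torus.
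\newblock {\em Constr. Approx.}, 64:949--983, 2026. Statement numbers refer to arXiv:2510.25442.

\bibitem{CK07}
H.~Cohn and A.~Kumar.
\newblock Universally optimal distribution of points on spheres.
\newblock {\em J. Amer. Math. Soc.}, 20:99--148, 2007.

\bibitem{FTY05}
K.-T. Fang, Y.~Tang, and J.~Yin.
\newblock Lower bounds for wrap-around $L_2$-discrepancy and constructions of symmetrical uniform designs.
\newblock {\em J. Complexity}, 21(5):757--771, 2005.

\bibitem{Fej56}
L.~Fejes~T\'oth.
\newblock On the sum of distances determined by a pointset.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 7:397--401, 1956.

\bibitem{HO16}
A.~Hinrichs and J.~Oettershagen.
\newblock Optimal point sets for quasi-Monte Carlo integration of bivariate periodic functions with bounded mixed derivatives.
\newblock In {\em Monte Carlo and Quasi-Monte Carlo Methods}, pages 385--405. Springer, 2016.

\bibitem{Nag26a}
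N.~Nagel.
\newblock Global optimality of 3- and 5-point Fibonacci lattices for quasi-Monte Carlo integration and general energies.
\newblock {\em J. Complexity}, 93:102012, 2026.

\bibitem{Nag26b}
N.~Nagel.
\newblock Equilateral sets in product spaces.
\newblock arXiv:2612.43624.

\bibitem{Ste04}
J.~M. Steele.
\newblock {\em The Cauchy--Schwarz Master Class}.
\newblock Cambridge University Press, 2004.

\bibitem{ZFLS05}
A.~Zhang, K.-T. Fang, R.~Li, and A.~Sudjianto.
\newblock Majorization framework for balanced lattice designs.
\newblock {\em Ann. Statist.}, 33(6):2837--2853, 2005.

\end{thebibliography}

\end{document}
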